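\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\epf}{$\Box$\medskip}

\begin{document}
\title{The exact solvability threshold for a higher-order\\ semilinear parabolic equation with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact threshold for the existence of weak solutions of
$\partial_tu+(-\Delta)^mu=|u|^p$, $p\ge 1+2m/N$, with an arbitrary distribution as initial datum.
It is given by the duality formula of Baras and Pierre, although no comparison principle is available.
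The criterion fails for $p<1+2m/N$, and for even $m$ it fails at the threshold itself.
For all $p>1$ we also characterize the solvable nonnegative measures, up to a constant factor, by a condition on balls.
For $p=1+2m/N$ we compute the sharp coefficient of the strongest admissible singularity.
\end{abstract}

\section{Introduction}
This paper deals with the solvability of the Cauchy problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu+(-\Delta)^mu=|u|^p,\quad & x\in\R^N,\ t>0,\vspace{3pt}\\
u(\cdot,0)=\mu & \mbox{in }\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$, $m=2,3,\dots$, $p>1$ and $\mu\in{\cal D}'(\R^N)$. We write
$$
q:=\frac p{p-1},\quad p_m:=1+\frac{2m}N,\quad L:=\partial_t+(-\Delta)^m,\quad L^*:=-\partial_t+(-\Delta)^m,
$$
and $\Omega_T:=\R^N\times[0,T)$. As in \cite{IKO}, a solution in $\Omega_T$ is a weak solution in $L^p_\loc(\Omega_T)$
(see Definition~\ref{D:sol}).

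We begin with the second order case $m=1$.
Baras and Pierre \cite{BP} showed that the existence of a nonnegative solution is equivalent to a dual inequality for the data, with an exact constant.
Descriptions up to constants, by capacities or by testing conditions, were developed in \cite{AP,KV,Ng}.
Recently Diebou and Phuc \cite{DP} found a capacitary space of distributions in which smallness gives a global solution, and which contains the datum of every nonnegative global solution.
For the strongest admissible singularity see \cite{HI,IIK}.
Its critical coefficient for $p=p_1$ is estimated, but not computed, in \cite{T}.

For $m\ge2$ the fundamental solution changes sign, and much less is known.
Galaktionov and Pohozaev \cite{GP} proved that $p_m$ is the Fujita exponent.
Singular data were treated by Ishige, Kawakami and Okabe \cite{IKO} (see also \cite{IKO2}). Set
$$
f_p(x):=|x|^{-N}\Big[\log\Big(e+\frac1{|x|}\Big)\Big]^{-\frac N{2m}-1}\ \mbox{ if }p=p_m,\qquad
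f_p(x):=|x|^{-\frac{2m}{p-1}}\ \mbox{ if }p>p_m.
$$
For nonnegative Radon measures $\mu$ the results of \cite{IKO} include the following.
\begin{itemize}
\item[(i)] Solvability in $\Omega_T$ implies $\mu(B(x,\sigma))\le C\sigma^{N-2m/(p-1)}$ for $\sigma^{2m}\le T$, with a logarithmic improvement if $p=p_m$.
\item[(ii)] If $p<p_m$, a local-in-time solution exists if and only if $\sup_x\mu(B(x,1))<\infty$.
\item[(iii)] If $p\ge p_m$, there are $\gamma_1,\gamma_3>0$ such that a local-in-time solution exists if $\mu\le\gamma_3f_p+\gamma_3$, and none exists if $\mu\ge\gamma_1f_p$ near the origin.
\end{itemize}
For $p\ge p_m$ the necessary and the sufficient conditions of \cite{IKO} differ both in form and in their constants.
The aim of this paper is to close both gaps.

For $0<T\le\infty$ and $0\le\varphi\in C_c^\infty(\Omega_T)$, set
$$
J(\varphi):=\frac{p-1}{p^q}\iint_{\Omega_T\cap\{\varphi>0\}}|L^*\varphi|^q\varphi^{1-q}\,dx\,dt,
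$$
$$
\Lambda_T(\mu):=\inf\big\{\lambda>0:\ \langle\mu,\varphi(\cdot,0)\rangle\le\lambda J(\varphi)\ \mbox{ for all }\ 0\le\varphi\in C_c^\infty(\Omega_T)\big\}\in[0,\infty].
$$
This is the higher-order form of the functional of \cite{BP}.
It is positively homogeneous, subadditive and nondecreasing in $\mu$, and it is nondecreasing in $T$.
Let $\Lambda_0:=\lim_{T\to0}\Lambda_T$.
We denote by $\cal B$ the set of $\mu\in{\cal D}'(\R^N)$ such that
$\xi\mu\in L^1+B^{-2m/p}_{p,p}$ for all $\xi\in C_c^\infty(\R^N)$, where $B^s_{p,p}$ is the Besov space.
Our main result reads as follows.

\begin{theorem}\label{T:1}
Let $0<T\le\infty$ and $\mu\in{\cal D}'(\R^N)$.
\begin{itemize}
\item[{\rm(a)}] Let $p>1$. If problem \eqref{P} has a solution in $\Omega_T$, then $\mu\in\cal B$ and $\Lambda_T(\mu)\le1$.
\item[{\rm(b)}] Let $p>p_m$, or let $p=p_m$ and $T<\infty$. If $\mu\in\cal B$ and $\Lambda_T(\mu)<1$, then problem \eqref{P} has a solution in $\Omega_T$.
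Moreover, there are uncountably many solutions, and they are dense in the set of supersolutions with respect to $L^1_\loc(\Omega_T)$.
\end{itemize}
\end{theorem}
No sign or growth condition is imposed on $\mu$.
For $p\ge p_m$ and $\mu\in\cal B$, the datum $\lambda\mu$ thus has a local-in-time solution if $0\le\lambda<1/\Lambda_0(\mu)$, and has none if $\lambda>1/\Lambda_0(\mu)$.

For nonnegative measures the condition $\mu\in\cal B$ is automatic, and the size of $\Lambda_T(\mu)$ can be read off from balls. Set
$$
[\mu]_T:=\sup_B\left[\frac1{\mu(B)}\int_0^{\sigma^{2m}}\!\!\int_{\R^N}
\bigg(\frac{\mu(B\cap B(y,s^{\frac1{2m}}))}{s^{\frac N{2m}}}\bigg)^p\,dy\,ds\right]^{\frac1{p-1}},
$$
where $B$ ranges over the open balls of radius $\sigma<T^{1/2m}$ with $\mu(B)>0$.

\begin{theorem}\label{T:2}
Let $p>1$, $0<T\le\infty$, and let $\mu\ne0$ be a nonnegative Radon measure.
There are positive constants $C$ and $\gamma$, depending only on $N,m,p$, with the following properties.
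\begin{itemize}
\item[{\rm(a)}] $C^{-1}[\mu]_T\le\Lambda_T(\mu)\le C[\mu]_T$. If these quantities are finite, then $\mu\in\cal B$.
\item[{\rm(b)}] If $[\mu]_T\le\gamma$, then problem \eqref{P} has a solution in $\Omega_T$ which is classical for $t>0$ and satisfies $|u|\le C[\mu]_T\,t^{-1/(p-1)}$.
\end{itemize}
\end{theorem}
Hence $[\mu]_T\le C$ is necessary for a weak solution and $[\mu]_T\le\gamma$ is sufficient for a classical one.
Theorem~\ref{T:1} also allows us to merge the two constants in (iii).

\begin{corollary}\label{C:1}
Let $p\ge p_m$. Then $\gamma_*:=1/\Lambda_0(f_p)$ is positive and finite, and the following hold.
\begin{itemize}
\item[{\rm(a)}] If $\mu\ge0$, and $\mu\ge\gamma f_p$ near the origin for some $\gamma>\gamma_*$, then problem \eqref{P} has no local-in-time solution.
\item[{\rm(b)}] If $\mu\in L^1_\loc$ and $\mu\le\gamma f_p+C$ for some $0\le\gamma<\gamma_*$ and $C>0$, then problem \eqref{P} has a local-in-time solution.
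\item[{\rm(c)}] If $p=p_m$ and $G$ is the fundamental solution of $L$, then
\begin{equation}\label{gamma}
\gamma_*=\frac1{p\,|{\bf S}^{N-1}|}\Big[2mp(p-1)\int_{\R^N}|G(x,1)|^p\,dx\Big]^{-\frac N{2m}}.
\end{equation}
\end{itemize}
\end{corollary}

One may ask whether Theorem~\ref{T:1}(b) extends to $\Lambda_T(\mu)=1$ or to $p<p_m$, and whether it yields bounded solutions for bounded data.
In general it does not.

\begin{theorem}\label{T:3}
\begin{itemize}
\item[{\rm(a)}] Let $m$ be even, $p\ge p_m$ and $T=1/(p-1)$. Let $\phi\in C_c^\infty(B(0,1))$, $0\le\phi\le1$, $\phi\not\equiv0$.
Then $\Lambda_T(1)=\Lambda_T(1-\phi)=1$. Problem \eqref{P} has a solution in $\Omega_T$ for $\mu=1$, but none for $\mu=1-\phi$.
\item[{\rm(b)}] Let $m\ge2$ and $p>1$. There are $T<\infty$ and a smooth $\mu$ with $0\le\mu\le1$ and $\Lambda_T(\mu)<1$ such that problem \eqref{P} has no bounded solution in $\Omega_T$.
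If $p<p_m$, they can be chosen so that it has no solution in $\Omega_T$ at all.
\end{itemize}
\end{theorem}
We do not decide the case $\Lambda_T(\mu)=1$ for odd $m$, nor the case $\gamma=\gamma_*$ of Corollary~\ref{C:1}.

Let us describe the method. As in \cite{BP}, duality shows that $\Lambda_T(\mu)\le1$ if and only if there is a supersolution.
For $m=1$ monotone iteration then gives a solution, but this step has no counterpart for $m\ge2$.
Instead we add to a supersolution small concentrated perturbations, which absorb a fixed fraction of its defect into the term $|u|^p$.
Baire's theorem then shows that a generic supersolution has no defect.
The Baire category scheme is borrowed from convex integration (see \cite{DS}), and the superposition of concentrated pieces recalls the singular elliptic solutions of \cite{Pa}.
Theorem~\ref{T:2} adapts to higher order the potential theoretic methods of \cite{AH,AP,KV}, and uses the majorizing kernel of \cite{IKO}.

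Section~2 contains potential estimates, the duality argument and the proof of Theorem~\ref{T:1}(a).
Theorem~\ref{T:2} is proved in Section~3.
In Section~4 we construct the perturbations, and in Section~5 we deduce Theorem~\ref{T:1}(b) and Corollary~\ref{C:1}.
Section~6 is devoted to Theorem~\ref{T:3}.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change from line to line, and $1_E$ is the characteristic function of $E$.
We fix an integer $l\ge2mq$. A cut-off function is a smooth compactly supported function with values in $[0,1]$.

\subsection{Fundamental solution and potentials}
For $z=(x,t)\in\R^{N+1}$, set $d(z):=|x|+|t|^{1/2m}$.
Then $d(z-y)$ is a metric. Its open balls $Q_r(z)$ have volume $cr^n$, where $n:=N+2m$, and we write $Q_r:=Q_r(0)$.
Homogeneity refers to the dilations $(x,t)\mapsto(rx,r^{2m}t)$. Set
$$
k(z):=(|x|^{4m}+t^2)^{-\frac N{4m}}\asymp d(z)^{-N},\qquad I\nu:=k*\nu .
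$$
Note that
\begin{equation}\label{ball}
I1_{Q_r}\asymp r^n(r+d)^{-N}.
\end{equation}
Let $G(x,t):=(2\pi)^{-N}\int e^{ix\cdot\xi-t|\xi|^{2m}}d\xi$ for $t>0$ and $G:=0$ for $t\le0$, and let $S(t)\mu:=G(\cdot,t)*\mu$.
Then $LG=\delta$, and $G$ is homogeneous of degree $-N$ and smooth off the origin.
For $t>0$ the function $G(\cdot,t)$ has integral one, changes sign, and satisfies
$$
|G(x,t)|\le Ct^{-\frac N{2m}}\exp\big(-c(|x|^{2m}/t)^{\frac1{2m-1}}\big)
$$
(see \cite{GP,IKO}). By homogeneity,
\begin{equation}\label{G}
|G|\le Ck,\qquad |G(z-y)-G(z)|\le Cd(y)d(z)^{-N-1}\quad\mbox{if }2d(y)\le d(z).
\end{equation}

\begin{lemma}\label{L:3G}
For every function $W\ge0$ and measure $\nu\ge0$ we have $I(W\,I\nu)\le C\|IW\|_\infty I\nu$.
If $W$ is a nonincreasing function of $d$, then $\|IW\|_\infty\le C\int kW\,dz$.
\end{lemma}
\pf{Proof} The triangle inequality gives
$$
k(z-y)k(y-z')\le Ck(z-z')[k(z-y)+k(y-z')].
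$$
Integration against $W(y)\,dy\,d\nu(z')$ proves the first assertion.
For the second, use $k(z-y)\le Ck(y)$ if $d(z-y)\ge d(y)$, and $W(y)\le W(z-y)$ otherwise. \epf

The next lemma is a parabolic form of the smooth truncation of potentials; cf.\ \cite[Chapter~3]{AH} and, for $m=1$, \cite{DP}.

\begin{lemma}\label{L:test}
Let $\zeta$ be a cut-off function, $D\subset\R^{N+1}$ a bounded open set, and $H(s)=s^q$ or $H(s)=s/(1+s)$.
For $0\le g\in C_c^\infty(D)$, $g\not\equiv0$, set $\psi:=Ig$. Then there is a function $g^\sharp\ge\psi$ such that
$$
|L^*(\zeta^lH(\psi))|\le C\zeta^{l-2m}\frac{H(\psi)}\psi g^\sharp,\qquad
\|g^\sharp\|_{L^q({\rm supp}\,\zeta)}\le C\|g\|_q,
$$
where $C$ is independent of $g$.
\end{lemma}
\pf{Proof} Let ${\cal M}g$ be the maximal function over the balls $Q_r(z)$, and set
$$
g^\sharp:=\psi+{\cal M}g+|\partial_t\psi|+|\nabla_x^{2m}\psi|.
$$
The distributions $\partial_tk$ and $\nabla_x^{2m}k$ are homogeneous of degree $-n$ and smooth off the origin.
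Convolution with such a distribution is bounded on $L^q$ \cite{FR}, and so is $\cal M$.
Since $k\in L^1_\loc$, the bound for $g^\sharp$ follows.

For $0<|\alpha|<2m$, splitting the convolution at distance $r$ gives
$|\partial_x^\alpha\psi|\le C(r^{2m-|\alpha|}{\cal M}g+r^{-|\alpha|}\psi)$.
Taking $r^{2m}=\psi/g^\sharp$, we get $|\partial^\alpha_x\psi|\le C\psi(g^\sharp/\psi)^{|\alpha|/2m}$, and this is trivial for $|\alpha|=2m$.
Since $|s^jH^{(j)}(s)|\le C_jH(s)$ and $g^\sharp\ge\psi$, the chain rule bounds $\partial_tH(\psi)$ and $\partial_x^\alpha H(\psi)$, $|\alpha|\le2m$, by $CH(\psi)g^\sharp/\psi$.
The Leibniz rule completes the proof. \epf

\subsection{Solutions and supersolutions}
Functions on $\Omega_T$ are extended by zero to $\Omega:=\R^N\times(-\infty,T)$.

\begin{definition}\label{D:sol}
The defect of $u\in L^p_\loc(\Omega_T)$ is the distribution $R_u:=Lu-|u|^p-\mu\otimes\delta_0$ in $\Omega$, that is,
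$$
\langle R_u,\varphi\rangle=\iint_{\Omega_T}(uL^*\varphi-|u|^p\varphi)\,dx\,dt-\langle\mu,\varphi(\cdot,0)\rangle.
$$
We call $u$ a solution of \eqref{P} in $\Omega_T$ if $R_u=0$, and a supersolution if $R_u\ge0$.
\end{definition}
The defect of a supersolution is a Radon measure supported in $\Omega_T$.

Let $\varphi\ge0$ be a test function. Since $L^*\varphi=0$ a.e.\ on $\{\varphi=0\}$, pointwise maximization and truncation give
\begin{equation}\label{Leg}
\sup_{u\in L^p_\loc}\langle R_u,\varphi\rangle=J(\varphi)-\langle\mu,\varphi(\cdot,0)\rangle .
\end{equation}
For a cut-off function $\zeta$ in $\Omega$ we have $J(\zeta^l)<\infty$, and Young's inequality yields
\begin{equation}\label{apriori}
\frac12\iint|u|^p\zeta^l\le CJ(\zeta^l)-\langle\mu,\zeta^l(\cdot,0)\rangle-\langle R_u,\zeta^l\rangle .
\end{equation}

\begin{lemma}\label{L:dual}
A supersolution in $\Omega_T$ exists if and only if $\Lambda_T(\mu)\le1$.
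\end{lemma}
\pf{Proof} Necessity follows from \eqref{Leg}. Conversely, let $\Lambda_T(\mu)\le1$.
Let $\{\varphi_i\}$ be sequentially dense among the nonnegative test functions in $\Omega$, and let it contain $\zeta^l$ for an exhausting sequence of cut-off functions $\zeta$.
Since $\langle R_u,\varphi_i\rangle$ is concave in $u$, the set
$$
\{y\in\R^j:\ \mbox{there is $u$ with }y_i\le\langle R_u,\varphi_i\rangle\mbox{ for all }i\le j\}
$$
is convex. It contains $(-1/j,\dots,-1/j)$.
Otherwise a separating hyperplane would give a convex combination $\varphi$ of $\varphi_1,\dots,\varphi_j$ with $\sup_u\langle R_u,\varphi\rangle\le-1/j$, contrary to \eqref{Leg}.

Thus there is $u_j$ with $\langle R_{u_j},\varphi_i\rangle\ge-1/j$ for $i\le j$.
By \eqref{apriori} a subsequence converges weakly in $L^p_\loc$ to some $u$.
Weak lower semicontinuity of $\iint|u|^p\varphi_i$ gives $\langle R_u,\varphi_i\rangle\ge0$ for all $i$. \epf

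Constant data give solutions which depend on $t$ only. Therefore
\begin{equation}\label{const}
\Lambda_T(1)\le((p-1)T)^{\frac1{p-1}}.
\end{equation}

We recall three facts on Besov spaces; see \cite[Sections~1.14 and 2.4--2.6]{Tr}.
The space $B^{-2m/p}_{p,p}$ is the dual of $B^{2m/p}_{q,q}$.
A tempered distribution $\mu$ belongs to $B^{-2m/p}_{p,p}$ if and only if $\int_0^1\|S(t)\mu\|_p^p\,dt<\infty$. Finally,
\begin{equation}\label{trace}
\int_0^1\|S(t)\phi\|_{W^{2m,q}}^q\,dt\le C\|\phi\|^q_{B^{2m/p}_{q,q}}.
\end{equation}

\pf{Proof of Theorem~\ref{T:1}(a)} Let $u$ be a solution. Lemma~\ref{L:dual} gives $\Lambda_T(\mu)\le1$.
Let $\xi\in C_c^\infty(\R^N)$ and $\chi\in C_c^\infty([0,\min\{1,T\}))$ with $\chi(0)=1$.
For a Schwartz function $\phi$, testing with $\varphi:=\xi\chi S(t)\phi$ gives
$$
\langle\xi\mu+f,\phi\rangle=\iint uL^*\varphi,\qquad f:=\int\chi(t)S(t)\big[\xi|u(t)|^p\big]\,dt\in L^1 .
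$$
By \eqref{trace} the right-hand side is at most $C\|\phi\|_{B^{2m/p}_{q,q}}$ in modulus. Hence $\xi\mu+f\in B^{-2m/p}_{p,p}$. \epf

\begin{lemma}\label{L:B}
Let $\mu\in\cal B$ and $u\in L^p_\loc(\Omega_T)$. Near any compact subset of $\Omega$ we can write $R_u=Lv+f$ with $v\in L^p_\loc$ and $f\in L^1_\loc$.
\end{lemma}
\pf{Proof} It suffices to represent $\mu\otimes\delta_0$ in this way for $\mu\in B^{-2m/p}_{p,p}$ and for $\mu\in L^1$.
In the first case take $v=1_{\{t>0\}}S(t)\mu$.
In the second write $\mu=\sum a_j$ with $a_j\in C_c^\infty$ and $\sum\|a_j\|_1<\infty$, and take
$v=1_{\{t>0\}}\sum(1-t/t_j)_+a_j$. Here $t_j>0$ are so small that
$\sum(t_j^{1/p}\|a_j\|_p+t_j\|\Delta^ma_j\|_1)<\infty$. Then $v\in L^p$ and $Lv-\mu\otimes\delta_0\in L^1$. \epf

\section{Proof of Theorem~\ref{T:2}}
Write $a_\nu(y,s):=s^{-N/2m}\nu(B(y,s^{1/2m}))$, and let $\mu_B$ be the restriction of $\mu$ to $B$.

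\medskip
\pf{Step 1} We show that $[\mu]_T\le C\Lambda_T(\mu)$.
Both sides are invariant under translations and under the scaling
$\mu\mapsto\sigma^{2m/(p-1)}\mu(\sigma\,\cdot)$, $T\mapsto\sigma^{-2m}T$.
So it suffices to consider $B=B(0,1)$ and $T>1$.
Let $\zeta$ be a cut-off function supported in $\{t<1\}$ with $\zeta=1$ on $B\times\{0\}$, and let $D:=B(0,2)\times(0,1)$.
For $0\le g\in C_c^\infty(D)$, Lemma~\ref{L:test} gives $J(\zeta^l(Ig)^q)\le C\|g\|_q^q$. Hence
$$
\iint g\,I(\mu_B\otimes\delta_0)=\int_BIg(x,0)\,d\mu\le\mu(B)^{\frac1p}\big(C\Lambda_T(\mu)\big)^{\frac1q}\|g\|_q .
$$
Since $a_{\mu_B}\le CI(\mu_B\otimes\delta_0)$, duality yields
$\int_0^1\|a_{\mu_B}(s)\|_p^p\,ds\le C\Lambda_T(\mu)^{p-1}\mu(B)$, as claimed.

\medskip
\pf{Step 2} Let $\epsilon:=[\mu]_T<\infty$. Let
$$
K(x,t):=c_Nt^{\frac1{2m}}\big(t^{\frac1m}+|x|^2\big)^{-\frac{N+1}2}
$$
be the Poisson kernel at height $t^{1/2m}$; this is the majorizing kernel of \cite{IKO} with $\theta=1$.
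We have $|G|\le C_0K$. The semigroup property of the Poisson kernel gives $K(t-s)*K(s)\le CK(t)$ and $K(t)*K(t)\le CK(t)$.
Moreover $K(x+h,s)\le CK(x,s)$ for $|h|\le s^{1/2m}$, so that
\begin{equation}\label{Ka}
K(s)*\nu\le CK(s)*a_\nu(s),\qquad\|K(s)*\nu\|_r\le C\|a_\nu(s)\|_r\quad(1\le r\le\infty).
\end{equation}
Let $B$ have radius $\sigma<T^{1/2m}$. For $s<\sigma^{2m}$ the function $a_{\mu_B}(s)$ has integral $c\mu(B)$ and is supported in a ball of radius $2\sigma$.
H\"older's inequality therefore gives $\mu(B)\le C\epsilon\sigma^{N-2m/(p-1)}$.
By \eqref{Ka}, the function $V(t):=K(t)*\mu$ satisfies
\begin{equation}\label{V}
V(x,t)\le C\epsilon\,t^{-\frac1{p-1}},\qquad0<t<T.
\end{equation}
By \eqref{Ka} we also have $\int_0^1\|K(s)*\mu_B\|_p^p\,ds<\infty$, whence $\mu\in\cal B$.

We claim that
\begin{equation}\label{VV}
\int_0^tK(t-s)*V(s)^p\,ds\le C\epsilon^{p-1}V(t),\qquad0<t<T.
\end{equation}
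For the part $s>t/2$ this follows from \eqref{V}. For the other part, let $\sigma=t^{1/2m}$ and $B=B(x_0,\sigma)$.
If $y\in B(x_0,\sigma/2)$ and $s<t$, then $[K(s)*(\mu-\mu_B)](y)\le CV(x_0,t)$.
Also $\mu(B)\le C\sigma^NV(x_0,t)$. Thus \eqref{Ka} and \eqref{V} give
$$
\int_0^t\int_{B(x_0,\sigma/2)}V^p\,dy\,ds\le C\epsilon^{p-1}\mu(B)+C\sigma^NtV(x_0,t)^p\le C\epsilon^{p-1}\sigma^NV(x_0,t).
$$
If $s<t/2$ and $|y-x_0|<\sigma/2$, then $K(x-y,t-s)\le CK(x-x_0,t)$. Averaging over $x_0$, we obtain
$$
\int_0^{t/2}K(t-s)*V(s)^p\,ds\le C\epsilon^{p-1}K(t)*V(t)\le C\epsilon^{p-1}V(t),
$$
and \eqref{VV} follows.

\medskip
\pf{Step 3} Let $\epsilon\le\gamma$ with $\gamma$ small. By \eqref{VV}, the map
$$
u\mapsto S(t)\mu+\int_0^tS(t-s)|u(s)|^p\,ds
$$
is a contraction of $\{u\in C(\R^N\times(0,T)):|u|\le2C_0V\}$ for the norm $\sup|u|/V$.
Its fixed point is a solution of \eqref{P} and is classical for $t>0$ (see \cite[Proposition~2.1]{IKO}).
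Together with \eqref{V} this proves (b).
Applying (b) and Lemma~\ref{L:dual} to $\gamma\mu/[\mu]_T$ gives $\Lambda_T(\mu)\le[\mu]_T/\gamma$, which completes (a). \epf

\section{Perturbations of supersolutions}
In this section we assume the hypotheses of Theorem~\ref{T:1}(b), and $X$ denotes the set of supersolutions in $\Omega_T$.
We fix a bounded open set $D$ with $\overline D\subset\Omega$, and write $D_+:=D\cap\Omega_T$.

\subsection{Strict supersolutions}
\begin{lemma}\label{L:strict}
There is $u_*\in X$, independent of $D$, with the following property.
For $u\in X$ and $0<s\le1/2$, the function $u_s:=(1-s)u+su_*$ satisfies
$$
R_{u_s}\ge\tfrac12R_u+\eta(1+|u_s|^p)1_{D_+}\qquad\mbox{for some }\eta\in(0,1).
$$
\end{lemma}
\pf{Proof} For $0<s<1$ and $\kappa>1$, H\"older's inequality gives
\begin{equation}\label{conv}
(1-s)|a|^p+s\kappa|b|^p\ge\kappa'|(1-s)a+sb|^p,\qquad\kappa':=(1-s+s\kappa^{1-q})^{1-p}>1 .
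\end{equation}
There are a function $v_0$ vanishing for $t<0$ and a positive continuous function $h$ on $\Omega_T$ with $Lv_0\ge2|v_0|^p+h1_{\Omega_T}$ in $\Omega$.
If $T<\infty$, take $v_0=\epsilon t_+$ with $\epsilon$ small.
If $p>p_m$, take $v_0=\epsilon\,G*(P^p1_{\{t>0\}})$ with $P=(1+d)^{-N}$.
In this case $\int kP^{p-1}<\infty$, so $|v_0|\le C\epsilon P$ by \eqref{ball} and Lemma~\ref{L:3G}.

Let $\Lambda_T(\mu)<\theta<1$. By Lemma~\ref{L:dual} there is a supersolution $v$ for the datum $\mu/\theta$.
By \eqref{conv}, the function $u_*:=\theta v+(1-\theta)v_0$ satisfies
$$
Lu_*-\mu\otimes\delta_0\ge\kappa|u_*|^p+(1-\theta)h1_{\Omega_T}\qquad\mbox{for some }\kappa>1.
$$
Using \eqref{conv} again, we get $R_{u_s}\ge(1-s)R_u+(\kappa'-1)|u_s|^p+s(1-\theta)h1_{\Omega_T}$. \epf

\subsection{Smoothing of the defect}
The defect may be a singular measure, and it may charge $\{t=0\}$.
We first select a large part of it with a good potential, and then replace that part by a continuous function.
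Lemma~\ref{L:tame} is a variant of the classical approximation of measures which vanish on sets of capacity zero.

\begin{lemma}\label{L:tame}
Let $u\in X$, and let $E\subset\Omega_T$ be compact. There is a measure $\nu$ supported in $E$ such that $0\le\nu\le R_u$, $\nu(E)\ge R_u(E)/2$, $I\nu\in L^p_\loc(\R^{N+1})$ and
\begin{equation}\label{Kato}
\lim_{\delta\to0}\ \sup_z\int_{Q_\delta(z)}k(z-y)\,I\nu(y)^{p-1}\,dy=0 .
\end{equation}
\end{lemma}
\pf{Proof} Write $R=R_u$ and assume $R(E)>0$.
Let $\zeta$ be a cut-off function in $\Omega$ with $\zeta=1$ on $E$, and write $R=Lv+f$ near its support (Lemma~\ref{L:B}).
Set
$$
E_1:=\bigcup_{z\in E}Q_1(z),\qquad Y_\lambda:=\{g\in C_c^\infty(E_1):g\ge0,\ \|g\|_q\le\lambda\}.
$$
For $g\in Y_\lambda$, Lemma~\ref{L:test} with $H(s)=s/(1+s)$ gives
$$
\int_E\min\{1,Ig\}\,dR\le2\int\zeta^lH(Ig)\,dR\le C\lambda+2\int_{{\rm supp}\,\zeta}|f|\min\{1,Ig\}\,dz .
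$$
Since $\|Ig\|_{L^q({\rm supp}\,\zeta)}\le C\lambda$, we can fix $\lambda>0$ so that the right-hand side is at most $R(E)/4$ for all $g\in Y_\lambda$.

The set $\{0\le\theta\le1\}\subset L^\infty(E,R)$ is convex and weakly$^*$ compact, and $Y_\lambda$ is convex.
The functional $\int_E\theta(1-Ig)\,dR$ is affine in each variable and weakly$^*$ continuous in $\theta$.
Under these conditions the minimax theorem \cite{F} allows us to exchange maximum and infimum:
$$
\max_\theta\inf_{g\in Y_\lambda}\int_E\theta(1-Ig)\,dR=\inf_{g\in Y_\lambda}\int_E(1-Ig)_+\,dR\ge\tfrac34R(E).
$$
For a maximizer $\theta$, the measure $\nu_1:=\theta1_ER$ satisfies
$\nu_1(E)-\lambda\|I\nu_1\|_{L^p(E_1)}\ge\frac34R(E)$.
Since $I\nu_1$ is bounded outside $E_1$, it belongs to $L^p_\loc$.

Set $V_\delta(z):=\int_{Q_\delta(z)}k(z-y)I\nu_1(y)^{p-1}dy$.
Then $\int V_1\,d\nu_1\le\|I\nu_1\|^p_{L^p(E_1)}<\infty$, so $V_\delta\to0$ $\nu_1$-a.e.\ as $\delta\to0$.
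Egorov's theorem gives a compact $E'\subset E$ such that $\nu_1(E')\ge R(E)/2$ and $\epsilon(\delta):=\sup_{E'}V_\delta\to0$.
We set $\nu:=1_{E'}\nu_1$.

To prove \eqref{Kato}, let $0<2\delta<\delta_0$. Given $z$, let $z_0$ be a nearest point of $E'$ and $\rho:=d(z-z_0)$.
If $\rho>\delta_0$, the integral in \eqref{Kato} is at most $C\delta^{2m}(\delta_0^{-N}\nu(E))^{p-1}$.
Now let $\rho\le\delta_0$.
For $y\in Q_\delta(z)\setminus Q_{\rho/2}(z)$ we have $d(y-z_0)\le3d(y-z)$, so these $y$ contribute at most $CV_{3\delta}(z_0)$.
For $y\in Q_{\rho/2}(z)$, $y'\in Q_\rho(z_0)$ and $z'\in E'$ we have $d(y'-z')\le6d(y-z')$.
Hence $Q_{\rho/2}(z)$ contributes at most
$$
C\rho^{2m}\inf_{Q_\rho(z_0)}(I\nu)^{p-1}\le CV_\rho(z_0).
$$
Thus the upper limit in \eqref{Kato} is at most $C\epsilon(2\delta_0)$, and we let $\delta_0\to0$. \epf

\begin{lemma}\label{L:smooth}
Let $\nu\ge0$ be a finite measure supported in a compact set $E\subset D_+$, which satisfies $I\nu\in L^p_\loc$ and \eqref{Kato}.
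Let $A,\eta>0$. Then there are $w\in L^p$ with compact support in $D_+$, and $0\le g\in C_c(D\cap\{t>0\})$, such that
$$
Lw\ge A|w|^p+g-\nu-\eta1_{D_+},\qquad\|w\|_p\le\eta,\qquad\int g\,dz=\nu(E).
$$
\end{lemma}
\pf{Proof} Take an open set $D'\supset E$, and a cut-off function $\chi$ in $D$ which equals one near $\overline{D'}$.
Let $0\le\varrho\in C_c^\infty(Q_1\cap\{t>0\})$ have integral one, and let $\varrho_r$ be its dilation to $Q_r$ with integral one.
For small $r$ set
$$
g:=\varrho_r*\nu,\qquad w_r:=G*(g-\nu),\qquad\Theta:=I\nu .
$$
By \eqref{ball} and \eqref{G} we have $|w_r|\le C\Theta$.
Since $w_r=\varrho_r*(G*\nu)-G*\nu$, we have $w_r\to0$ in $L^p_\loc$ and in $C^\infty(\R^{N+1}\setminus E)$ as $r\to0$.
Splitting the potentials at distance $\delta$ and using \eqref{Kato}, we see that
$$
\|I(\Theta^{p-1}1_D)\|_\infty<\infty,\qquad\lim_{r\to0}\|I(|w_r|^{p-1}1_D)\|_\infty=0 .
$$
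For $\epsilon>0$ set
$$
f:=2^pA(|w_r|^p+\epsilon^p\Theta^p)1_{D'\cap\{t>0\}},\qquad w:=\chi\,(w_r+G*f).
$$
We take first $\epsilon$ and then $r$ small. Lemma~\ref{L:3G} gives
$|G*f|\le CA(o(1)+\epsilon^p)\Theta\le\epsilon\Theta$, and so $|w|\le|w_r|+\epsilon\Theta$.
Consequently $A|w|^p\le f$ in $D'$, $A|w|^p\le\eta/2$ outside $D'$, and $\|w\|_p\le\eta$. Finally,
$$
Lw=g-\nu+f+[L,\chi](w_r+G*f).
$$
The commutator is supported in $D_+$, at a positive distance from $D'$.
Since $\|f\|_1$ is as small as we please, its modulus is at most $\eta/2$. \epf

\subsection{Concentration of the defect}
The next lemma is the reason for the assumption $p\ge p_m$.
It is essential that the constant $c_1$ does not depend on $\eta$.

\begin{lemma}\label{L:bump}
There are $c_1,C_1>0$, depending only on $N,m,p$, such that for every $\eta\in(0,1)$ there is $\beta>0$ with the following property.
If $0<a\le\beta$, $v\in L^p(Q_1)$ and $\int_{Q_1}k|v|^{p-1}\le\beta$, then there is a bounded function $w$ with compact support in $Q_1$ such that
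$$
Lw\ge|v+w|^p-(1+\eta)|v|^p-a\quad\mbox{in }Q_1,\qquad\|w\|_1\le C_1a,\qquad\|w\|_p^p\ge c_1a .
$$
\end{lemma}
\pf{Proof} In this proof $C$ and $c$ depend only on $N,m,p$.
Let $b:=a/C_2$, where $C_2$ is a large constant, and let $c_0$ be a small constant; both will depend only on $N,m,p$.
Since $N(p-1)\ge2m$, we have $\int_{Q_{1/2}}k\,d^{-N(p-1)}=\infty$.
Hence, if $\beta$ is small, there is $r\in(0,1/2)$ such that
\begin{equation}\label{c0}
P:=b(r+d)^{-N}\qquad\mbox{satisfies}\qquad\int_{Q_{1/2}}kP^{p-1}\,dz=c_0 .
\end{equation}
As $P$ decreases with $d$, it follows that $P^{p-1}\le Cd^{-2m}$ in $Q_{1/2}$.

Define $A>0$ by $(1+1/A)^p=1+\eta$, and set $W:=\min\{|v|,AP\}^{p-1}$ in $Q_1$.
Considering separately the cases $|v|>AP$ and $|v|\le AP$, we see that
\begin{equation}\label{elem}
|v+w|^p-(1+\eta)|v|^p\le C_3(P^{p-1}+W)P\qquad\mbox{whenever }|w|\le P,
\end{equation}
where $C_3=C_3(p)\ge1$.

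Let $0<\epsilon<1/2$. If $d(y-z)<\epsilon d(z)$, then $d(y)\ge d(z)/2$. Otherwise $k(z-y)\le C\epsilon^{-N}k(y)$. Therefore
$$
I(W1_{Q_{1/2}})(z)\le CA^{p-1}\epsilon^{2m}+C\epsilon^{-N}\beta\le c_0,
$$
if first $\epsilon$ and then $\beta$ are small.
Let $\chi$ be a fixed cut-off function in $Q_1$ with $\chi=1$ on $Q_{3/4}$, and set
$$
f:=C_3(P^{p-1}+W)P\,1_{Q_{1/2}},\qquad w:=\chi\,(G*f).
$$
By \eqref{ball}, \eqref{c0} and Lemma~\ref{L:3G}, we have $If\le Cc_0P$.
We fix $c_0$ so that this implies $|w|\le P$. Then $\|w\|_1\le Cb$.
Evaluating $If$ at a point with $d=1$ gives $\|f\|_1\le Cb$. Hence
$$
|Lw-f|=|[L,\chi](G*f)|\le Cb\le a/2
$$
for a suitable choice of $C_2$.
The right-hand side of \eqref{elem} equals $f$ in $Q_{1/2}$.
In $Q_1\setminus Q_{1/2}$ it is at most $C(1+A^{p-1})b^p$, which is less than $a/2$ for small $\beta$.
This proves the differential inequality.

It remains to bound $\|w\|_p$ from below. Set $h(\rho):=\int_{Q_\rho}P^p$, and let $\rho\le1/4$.
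We test the equation $Lw=f$ in $Q_{1/2}$ with a dilated cut-off function which equals one on $Q_\rho$ and is supported in $Q_{2\rho}$.
This gives $h(\rho)\le C\rho^{-2m}\int_{Q_{2\rho}\setminus Q_\rho}|w|$.
We also have $h(2\rho)\le2^nh(\rho)$ and $h(2\rho)-h(\rho)\le Cb^p\rho^{n-Np}$.
By H\"older's inequality,
$$
\int_{Q_{2\rho}\setminus Q_\rho}|w|^p\ge c\rho^{n-Np}h(\rho)^p\ge cb^{-p}\big[h(2\rho)^{p+1}-h(\rho)^{p+1}\big].
$$
Summing over $\rho=2^{-j}$, $j\ge2$, we get $\|w\|_p^p\ge cb^{-p}h(1/2)^{p+1}$.
Comparing the integrals over $Q_r$ and over $Q_{1/2}\setminus Q_r$ separately, we find
$h(1/2)\ge cb\int_{Q_{1/2}}kP^{p-1}=cc_0b$. Thus $\|w\|_p^p\ge cb$. \epf

\begin{proposition}\label{P:osc}
Let $u\in X$, and let $E\subset D_+$ be compact. Every $L^1_\loc(\Omega_T)$-neighborhood of $u$ contains $u_1,u_2\in X$ such that
$$
\|u_2-u_1\|^p_{L^p(D)}\ge\frac{c_1}{64}R_u(E).
$$
\end{proposition}
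\pf{Proof} Let $s$ be small, and let $u_s$ and $\eta$ be as in Lemma~\ref{L:strict}; we may decrease $\eta$ at will.
Choose $A$ such that $|a+b|^p\le(1+\eta)|a|^p+A|b|^p$ for all $a,b\in\R$.
Apply Lemma~\ref{L:smooth} to one half of the measure given by Lemma~\ref{L:tame}.
The function $u':=u_s+w$ is then as close to $u$ as we please, and
$$
R_{u'}=R_{u_s}+Lw-(|u_s+w|^p-|u_s|^p)\ge g,\qquad\int g\,dz\ge\tfrac14R_u(E).
$$
In particular $u'\in X$. We may assume $g\not\equiv0$.
Applying Lemma~\ref{L:strict} to $u'$, we obtain $u_1\in X$ close to $u'$, and a new $\eta\in(0,1)$, such that
\begin{equation}\label{R1}
R_{u_1}\ge\tfrac12g+\eta|u_1|^p1_{D_+}.
\end{equation}

Almost every point $z_0$ of the open set $\{g>0\}$ satisfies $I(|u_1|^{p-1}1_D)(z_0)<\infty$.
For such a point set $a_0:=g(z_0)/4$. For all small $\ell$ we have $2a_0\le g\le8a_0$ on $Q_\ell(z_0)$, and
$$
v(x,t):=\ell^{\frac{2m}{p-1}}u_1\big(z_0+(\ell x,\ell^{2m}t)\big),\qquad a:=\ell^{2mq}a_0
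$$
satisfy the hypotheses of Lemma~\ref{L:bump}.
Indeed, $\int_{Q_1}k|v|^{p-1}=\int_{Q_\ell(z_0)}k(y-z_0)|u_1|^{p-1}dy\to0$ as $\ell\to0$.
Scaling back, we obtain a function $w$ with compact support in $Q:=Q_\ell(z_0)$ such that
$$
Lw\ge|u_1+w|^p-(1+\eta)|u_1|^p-\frac g2\ \mbox{ in }Q,\qquad
\|w\|_1\le C\ell^{2m}\int_Qg,\qquad\|w\|_p^p\ge\frac{c_1}8\int_Qg .
$$
By the Vitali covering theorem, there are finitely many disjoint balls $Q$ of this kind, with arbitrarily small radii, which carry half of $\int g$.
Let $u_2$ be the sum of $u_1$ and the corresponding functions $w$.
Then $u_2\in X$ by \eqref{R1}, $\|u_2-u_1\|_1$ is as small as we please, and $\|u_2-u_1\|_p^p\ge\frac{c_1}{16}\int g$. \epf

\section{Sufficient conditions and the sharp constant}
\pf{Proof of Theorem~\ref{T:1}(b)}
The set $X$ is nonempty and convex. By Fatou's lemma it is closed in $L^1_\loc(\Omega_T)$, so it is a complete metric space.
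Let $D_j$ be bounded open sets which exhaust $\Omega$, with $\overline{D_j}\subset\Omega$.
The restriction map $X\to L^p(D_j)$ is the pointwise limit, as $i\to\infty$, of the continuous maps $u\mapsto\max\{-i,\min\{u,i\}\}$.
By Baire's theorem \cite[Theorem~24.14]{Ke}, such a limit is continuous at the points of a residual set.
Hence there is a residual set $X_0\subset X$ at whose points all the restriction maps are continuous.

For $u\in X_0$, Proposition~\ref{P:osc} forces $R_u(E)=0$ for every compact $E\subset\Omega_T$.
Thus $X_0$ consists of solutions, and it is dense in $X$.

By Lemma~\ref{L:strict} with $u=u_*$, we have $u_*+\epsilon\phi\in X$ for $\phi\in C_c^\infty(\R^N\times(0,T))$ and small $\epsilon$.
So the convex set $X$ has no isolated points, and $X_0$ is uncountable. \epf

\pf{Proof of Corollary~\ref{C:1}}
Statement (iii) of Section~1 and Theorem~\ref{T:1} give $0<\Lambda_0(f_p)<\infty$.
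By \eqref{const} and subadditivity, $\Lambda_0$ is unchanged when a bounded function is added to the datum.
In case (a) we have $\gamma f_p\le\mu+C$, so $\Lambda_T(\mu)\ge\gamma/\gamma_*>1$ for all $T$.
In case (b) we have $\Lambda_T(\mu)<1$ for small $T$. Theorem~\ref{T:1} gives both assertions.

We turn to (c). Here $Np=n$ and $q=1+N/2m$. Set
$$
\tau:=\log\frac1d,\qquad\omega:=|{\bf S}^{N-1}|,\qquad c_*:=2m\|G(\cdot,1)\|_p^p,\qquad b_*:=(p(p-1)c_*)^{1-q}.
$$
The right-hand side of \eqref{gamma} is $\bar\gamma:=b_*/(p\omega)$.
The substitution $x=t^{1/2m}\xi$ shows that
\begin{equation}\label{polar}
\int|G|^pF(\tau)\,dz=c_*\int F(s)\,ds
\end{equation}
for $F\ge0$. The same formula holds for $k^p1_{\{t>0\}}$ in place of $|G|^p$, with some constant $c'$ in place of $c_*$.

\medskip
\noindent{\it Proof of $\gamma_*\ge\bar\gamma$.}
Let $0<\gamma<\bar\gamma$. Since $(p-1)(\bar\gamma\omega+c_*b_*^p)=b_*$, there is $\epsilon>0$ with
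$(p-1)(\gamma\omega+(c_*+\epsilon c')b_*^p)=b_*$. Set $M:=b_*\tau^{1-q}$ and
$$
\nu:=1_{\{\tau>2\}}\big[\gamma f_p\otimes\delta_0+M^p(|G|^p+\epsilon k^p)1_{\{t>0\}}\big],\qquad u:=G*\nu .
$$
By \eqref{polar}, $\nu(Q_\rho)\sim b_*|\log\rho|^{1-q}$ as $\rho\to0$.

Fix a small $\theta>0$, and let $z\to0$ with $t>0$.
By \eqref{G}, the part of $\nu$ in $Q_{\theta d(z)}$ contributes $M(z)[G(z)+(O(\theta)+o(1))k(z)]$ to $u(z)$.
The two densities in $\nu$ are at most $Cd^{-N}\tau^{-q}$ and $Cd^{-n}\tau^{-q}$, respectively.
Since $\|G(\cdot,t)\|_1=C$ and $|G|\le Ck$, the rest of $\nu$ contributes at most $C_\theta k(z)\tau(z)^{-q}=o(Mk)$.
As $\theta$ is arbitrary, $u=M(G+o(1)k)$.

It follows that $|u|^p\le M^p(|G|^p+\epsilon k^p)$ near the origin. Elsewhere $u$ is bounded. Therefore
$$
Lu\ge|u|^p-C1_{\{t>0\}}+\gamma1_{\{\tau>2\}}f_p\otimes\delta_0,
$$
and hence
$$
\gamma\int_{|x|<e^{-2}}f_p\,\varphi(\cdot,0)\,dx\le J(\varphi)+C\iint\varphi\qquad\mbox{for }0\le\varphi\in C_c^\infty(\Omega_T).
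$$
Taking the function $cT^{-q}t$ in \eqref{Leg} gives $\iint\varphi\le CT^qJ(\varphi)$.
Letting $T\to0$, we conclude that $\gamma\Lambda_0(f_p)\le1$.

\medskip
\noindent{\it Proof of $\gamma_*\le\bar\gamma$.}
For large $\tau_1$ set $\bar\tau:=\min\{\tau,\tau_1\}$ and
$$
h:=\tau^{q-2}|G|^{p-1}({\rm sign}\,G)\,1_{\{2<\tau<\tau_1\}},\qquad\psi(z):=\int G(y-z)h(y)\,dy .
$$
Then $L^*\psi=h$ and $|h|\le Cd^{-2m}\tau^{q-2}$. The following estimates are uniform in $\tau_1$.
Away from the origin, $\psi$ and its $x$-derivatives of order less than $2m$ are bounded.
Near the origin, the region $d(y)<2d(z)$ contributes $O(\bar\tau(z)^{q-2})$ to $\psi(z)$.
In the remaining region, replacing $G(y-z)$ by $G(y)$ causes an error of the same order, by \eqref{G}.
Hence \eqref{polar} gives
$$
\psi=(p-1)c_*\bar\tau^{q-1}+O(1+\bar\tau^{q-2})\qquad\mbox{near the origin}.
$$
In particular $C_4+\psi\ge1$ everywhere, for some $C_4$ independent of $\tau_1$.

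Let $\zeta$ be a cut-off function in $\Omega$ which equals one near the origin, and set $\varphi:=\zeta^l(C_4+\psi)$.
By mollifying $h$, we see that $\varphi$ may be used in the definition of $\Lambda_T$.
Since $q(q-2)-(q-1)^2=-1$, we have, as $\tau_1\to\infty$,
$$
J(\varphi)\sim\frac{p-1}{p^q}\,c_*\big((p-1)c_*\big)^{1-q}\log\tau_1,\qquad
\int f_p\,\varphi(\cdot,0)\,dx\sim\omega(p-1)c_*\log\tau_1 .
$$
Thus $\Lambda_T(f_p)\ge\omega p^q((p-1)c_*)^{q-1}=1/\bar\gamma$ for every $T>0$. This proves \eqref{gamma}. \epf

\section{Proof of Theorem~\ref{T:3}}
Let $T_0:=1/(p-1)$, and let $U(t):=((p-1)(T_0-t))^{-1/(p-1)}$ be the solution with datum $1$.
Let $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$.
For a solution $u$ in $\Omega_{T_0}$ with datum $1-\phi$, set
$$
y:=U^{-p}(u-U),\qquad g:=\Phi(U^{p-1}y),\qquad\Phi(s):=|1+s|^p-1-ps\ge0 .
$$
Since $U'=U^p$, a direct calculation gives
\begin{equation}\label{y}
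Ly=g-\phi\otimes\delta_0 .
\end{equation}

\begin{lemma}\label{L:mom}
The functions $g$ and $|y|/(T_0-t)$ are integrable over $\Omega_{T_0}$ against every power of $1+|x|$.
If $\psi\in C^\infty(\R^N\times[0,T_0])$ satisfies $L^*\psi=0$, and its derivatives grow at most polynomially, then
\begin{equation}\label{mom}
\iint_{\Omega_{T_0}}g\psi\,dx\,dt=\int_{\R^N}\phi\,\psi(\cdot,0)\,dx .
\end{equation}
\end{lemma}
\pf{Proof} For $a>0$ and $0<\lambda\le\epsilon$, set
$$
w(x):=(1+\epsilon^2|x|^2)^{\frac a2}(1+\lambda^2|x|^2)^{-\frac{a+N+1}2}.
$$
Then $|\nabla\log w|\le C_a\epsilon$. By the decay of $G$ we can fix $\epsilon=\epsilon(a)$, independently of $\lambda$, so that
$|S(t)w-w|\le w/2$ for $t\le T_0$.

By \eqref{apriori}, $y$ and $g$ are integrable over $B(x,1)\times(0,T')$, uniformly in $x$, for each $T'<T_0$.
So we may test \eqref{y} with $S(t-s)w$. With $\Gamma(t):=\int_0^t\int gw\,dx\,ds$, this gives
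$$
\int y(t)w\,dx\ge\frac12\Gamma(t)-\frac32\int\phi w\,dx\qquad\mbox{for a.e. }t<T_0 .
$$
Suppose that $\Gamma(t_1)>3\int\phi w$ for some $t_1<T_0$. Then $\int y(t)w\ge c\Gamma(t)$ for a.e.\ $t>t_1$.
The function $\Phi$ is convex, and $\Phi(s)\ge c(s_0)s^p$ for $s\ge s_0>0$.
Jensen's inequality therefore gives $\Gamma'\ge c\,\Gamma^p(T_0-t)^{-p}$ on $(t_1,T_0)$.
This forces $\Gamma$ to blow up before $T_0$, a contradiction.
Hence $\Gamma(T_0)\le3\int\phi w$, and letting $\lambda\to0$ proves the assertion on $g$.

Since $\Phi(s)\ge c\min\{s^2,|s|\}$, we have $|y|\le C(T_0-t)(g+\sqrt g)$, which proves the assertion on $y$.
Finally, we test \eqref{y} with $\psi$, cut off for $|x|>\rho$ and for $T_0-t<\delta$.
By the integrability just proved, the error terms vanish as $\rho\to\infty$ and $\delta\to0$. \epf

\pf{Proof of Theorem~\ref{T:3}(a)} Suppose that there is a solution in $\Omega_{T_0}$ with datum $1-\phi$.
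Since $m$ is even, for each $i\ge1$ the polynomial
$$
\psi:=\sum_{j=0}^i\frac{t^j}{j!}\,\partial_{x_1}^{2mj}x_1^{2mi}
$$
solves $L^*\psi=0$, and all its terms are nonnegative for $t\ge0$. Keeping only the term $j=i$ in \eqref{mom}, we get
$$
\frac{(2mi)!}{i!}\iint g\,t^i\,dx\,dt\le\|\phi\|_1 .
$$
Letting $i\to\infty$ gives $g=0$ a.e. This contradicts \eqref{mom} with $\psi=1$.
So there is no solution, and Theorem~\ref{T:1}(b) and \eqref{const} give $1\le\Lambda_{T_0}(1-\phi)\le\Lambda_{T_0}(1)\le1$. \epf

\pf{Proof of Theorem~\ref{T:3}(b)} Since $G$ changes sign, we can choose $\phi$ as above and $0\le\xi\in C_c^\infty(\R^N)$ such that $\int\xi\,S(T_0)\phi\,dx<0$.
By \eqref{const}, $\Lambda_T(1-\epsilon\phi)<1$ for $T<T_0$ and $0<\epsilon<1$.
Suppose that all these data have a solution in $\Omega_T$ for every $T<T_0$, and that it is bounded if $p\ge p_m$.
It suffices to derive a contradiction.

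First, each datum $1-\epsilon\phi$ then has a solution $u_\epsilon$ in $\Omega_{T_0}$.
For $p\ge p_m$ this follows from the uniqueness of bounded solutions.
For $p<p_m$, take solutions $u_j$ in $\Omega_{T_j}$ with $T_j\uparrow T_0$. They are bounded in $L^p_\loc$ by \eqref{apriori}.
For a cut-off function $\chi$ we have
$$
\chi u_j=G*(\chi Lu_j)+G*([L,\chi]u_j).
$$
The first term is precompact in $L^p_\loc$, because $G\in L^p_\loc$ and $\chi Lu_j$ are uniformly bounded measures.
The second is locally bounded in $C^1$ in the interior of $\{\chi=1\}$.
So a subsequence of $u_j$ converges strongly in $L^p_\loc$ to a solution.

Let $y_\epsilon$ and $g_\epsilon$ correspond to $u_\epsilon$. By \eqref{mom}, $\iint g_\epsilon=\epsilon\|\phi\|_1$.
Duhamel's formula for \eqref{y} then gives $\|y_\epsilon\|_{L^r(\Omega_{T_0})}\le C_r\epsilon$ for $1\le r<p_m$, since $G\in L^r(\Omega_{T_0})$ for these $r$.
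We claim that
\begin{equation}\label{small}
\iint_{\Omega_T}g_\epsilon=o(\epsilon)\qquad\mbox{as }\epsilon\to0,\ \mbox{ for each }T<T_0 .
\end{equation}
For $p<p_m$ this follows from $\Phi(s)\le C(|s|^{\min\{p,2\}}+|s|^p)$.
For $p\ge p_m$, continuous dependence of bounded solutions on the data gives $\|y_\epsilon\|_{L^\infty(\Omega_T)}\le C_T\epsilon$, so that $g_\epsilon\le C_T\epsilon|y_\epsilon|$ in $\Omega_T$.

Now apply \eqref{mom} with $\psi=S(T_0-t)\xi$. By \eqref{small} and $\xi\ge0$,
$$
\int\xi\,S(T_0)\phi\,dx=\frac1\epsilon\iint_{\Omega_{T_0}}g_\epsilon\psi\ge-o(1)-\|\phi\|_1\sup_{T<t<T_0}\|\psi(t)-\xi\|_\infty .
$$
Letting $\epsilon\to0$ and then $T\to T_0$, we obtain $\int\xi\,S(T_0)\phi\,dx\ge0$, a contradiction. \epf

\end{document}
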